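\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact shapes of convex strained islands on a threefold substrate:
the transition from triangle to trapezoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy of a strained island of fixed height, whose unstrained shape is an
equilateral triangle, is minimized over all convex shapes. For every ratio
$\gamma$ of edge energy to elastic energy we prove that small islands are
exactly triangles and that large islands are exactly isosceles trapezoids of a
limiting width, although one side of the trapezoid is not a facet. The triangle
is locally stable at every size, so that it can be left only by a jump. For
large $\gamma$ no other shape occurs. There is then a single first order
transition, at which the aspect ratio jumps to about $(3\sqrt3/4)\gamma^2$ and
the chemical potential doubles. The results are compared with the shapes
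reported for gold silicide on Si(111).
\end{abstract}
\maketitle

An epitaxial island relieves part of its misfit stress by deforming the
substrate near its edge. This gain competes with the cost of the edge and makes
the equilibrium shape depend on size. Tersoff and Tromp \cite{JT} compared
rectangles of equal area and found that the square elongates beyond a critical
size. Sekar et al.\ \cite{KS} then observed that gold silicide islands on
Si(111) change from equilateral triangles to long trapezoids of nearly constant
width. They analysed this change by inserting effective side lengths into the
formula for rectangles. The theory of rectangles has since been refined
\cite{LLL,PML,ZG}, and first order transitions have been found in the island
cross section \cite{DTB}. On Si(111), curved and branched domains have been
observed and modelled numerically \cite{THT,MSHT}. Rigorous results exist for
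related energies. Bonacini et al.\ \cite{BCT} proved that symmetric polygons,
including the triangle, are optimal at small size under a Riesz repulsion.
Muratov and Simon \cite{MS} treated dipolar repulsion with an isotropic edge
energy. A convexity constraint is known to give needles for highly charged
drops \cite{GNR}, and polygons for suitably concave functionals \cite{LN}. To
our knowledge the trapezoid has not been derived from an energy, and the order
and position of the transition to it have not been determined.

Here we obtain both observed shapes as exact minimizers, without assuming
straight edges or any symmetry. We first describe the model and state the
results. The proof then proceeds from an identity for the energy to the
triangle, the trapezoid and the transition point.

The island has a fixed height $h$, and its base is a convex region $K$ of area
$A$. As in Ref.~\cite{JT}, a facet edge costs $\Gamma h$ per unit length, and a
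long strip of width $s$ gains $2ch^2\ln(s/\phi h)$ per unit length. Here $c$ is
an elastic coefficient and $\phi$ depends on the contact angle. We measure
lengths in units of $a_o=e\phi h/2$ and energies in units of $ch^2a_o$. The only
parameter left is $\gamma=\Gamma/ch$.

There are three facets, with outer normals $120^\circ$ apart, and they form the
unstrained equilibrium shape. An edge of any other orientation then does best
to break up into a fine sawtooth of the two neighbouring facets, and we assign
it that energy. Let $T_L$ be the smallest triangle that has the facet normals
and contains $K$, and let $L$ be its side. The teeth add up to the sides of
$T_L$, so the edge costs $3\gamma L$. On an elastically isotropic substrate the
edge forces \cite{VIM} lower the energy by an integral of $R^{-3}$ over pairs of
points at distance $R$, one inside and one outside the island. Cutting this law
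off at unit distance, we take
\begin{equation}
E(K)=3\gamma L-J(K),\qquad
J(K)=\frac12\int_K\int_{\mathbb R^2\setminus K}
\frac{d^2X\,d^2X'}{R(1+R)^2}. \tag{1}
\end{equation}

Describe a line by its direction $\theta\in[0,\pi)$ and its offset $p$. Put
$dG=dp\,d\theta$, and let $\sigma$ be the length of its chord in $K$. Over the
lines meeting $K$, $\int dG$ is the perimeter $P$, and $\int\sigma\,dp=A$ for
each $\theta$. Also $d^2X\,d^2X'=R\,ds\,ds'\,dG$, where $s,s'$ are positions
along the line \cite{LAS}. Integration over $s$ and $s'$ gives
\begin{equation}
J(K)=\int f(\sigma)\,dG,\qquad f(\sigma)=\ln(1+\sigma). \tag{2}
\end{equation}
Chord integrals of this type and their first variation are standard tools
\cite{LAS,LXYZ}. For an infinite strip of width $w$, $J$ per unit length is
\begin{equation}
F(w)=\int_0^\pi f(w/\sin\theta)\sin\theta\,d\theta=2\ln(ew/2)+O(1/w), \tag{3}
\end{equation}
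in agreement with Ref.~\cite{JT}. The derivative $F'$ is convex and decreasing,
and $F-wF'$ increases from 0 to $\infty$. We define $w_o$ and $\mu_o$ by
\begin{equation}
F(w_o)-w_oF'(w_o)=3\gamma,\qquad \mu_o=F'(w_o)\le 2/w_o. \tag{4}
\end{equation}
For large $\gamma$, $w_o=2e^{3\gamma/2}$ and $\mu_o=2/w_o$, with exponentially
small relative errors.

A ground state is a convex region of least energy at given $A$. By ``the
triangle'' we mean $T_l$, where $\sqrt3\,l^2/4=A$. By ``a trapezoid'' we mean
what remains of some $T_L$ when one corner is cut off parallel to the opposite
side. Translates are identified. Our results are the following.

{\it For every $\gamma>0$:}

(a) {\it The triangle is the only ground state when $A$ is small enough.}

(b) {\it Every ground state is a trapezoid when $A$ is large enough, and its
width tends to $w_o$ as $A\to\infty$.}

(c) {\it At every $A$ the triangle is a strict local minimum among convex shapes
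of that area, in a neighbourhood whose size is locally uniform in $A$. The
ground state therefore cannot leave the triangle continuously.}

{\it Moreover there is a constant $\gamma_o$ such that for $\gamma>\gamma_o$:}

(d) {\it There is an area $A_c=\sqrt3\,l_c^2/4$ below which the triangle is the
only ground state and above which every ground state is a trapezoid. At $A_c$
both shapes, and no others, are ground states. As $\gamma\to\infty$ the width of
the trapezoids is $w_o[1+o(1)]$, uniformly in $A\ge A_c$, and}
\begin{equation}
\frac{l_c}{w_o}=\sqrt3\,\gamma+2\sqrt3\,\ln\frac{2\gamma}{\sqrt3}
-\frac{2}{\sqrt3}+o(1). \tag{5}
\end{equation}
Statement (a) is an easy counterpart of Ref.~\cite{BCT}. The main results are
(b) and (d).

We begin with some geometry. Throughout, $C$ denotes a positive constant that
may change from line to line. Let $W$ be the width of the narrowest strip
containing $K$. The longest chord in any direction is at least $W$, since $K$
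has parallel supporting lines at its ends. The diameter of $K$ is at least
$L/C$, and $2A$ is at least $W$ times the diameter. Hence
\begin{equation}
L/C\le P\le 3L,\qquad W\le C\,l^2/L. \tag{6}
\end{equation}
Since $J\le\pi A$, $L$ is bounded along a minimizing sequence. As $E$ is
continuous, ground states exist by Blaschke's selection theorem, and their
limits are ground states.

We also need a sharp bound, which is a version of an inequality of Kubota
\cite{TK}:
\begin{equation}
P-2L\le l^2/L. \tag{7}
\end{equation}
To prove it, choose a contact point of $K$ on each side of $T_L$. Joining these
points leaves three corner triangles, each containing a cap of $K$. Suppose a
cap reaches the fraction $\nu$ of the height of its corner triangle. Its area is
at least $\nu$ times that of the triangle. Its arc is no longer than $1-\nu$
times the base plus $\nu$ times the other two sides. Thus $P-4A/(\sqrt3L)$ is
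bounded by an affine function of the three fractions, and we may take each cap
to be empty or full. For the resulting polygon, $P$ is convex and $A$ is affine
in the position of each contact point. We may therefore move these points to
vertices of $T_L$. The polygon becomes $T_L$, a doubly traversed side or a
point, and in each case $P-4A/(\sqrt3L)\le2L$. This is Eq.~(7).

For $T_L$ the graph of $\sigma(p)$ is a triangle of base $b$ and area
$A_T=\sqrt3L^2/4$, so that $\int\ln\sigma\,dp=b[\ln(2A_T/b)-1]$. Here
$b=L\cos\vartheta$, with $|\vartheta|\le\pi/6$ covered three times. Integration
gives $\int\ln\sigma\,dG=3L\ln(L/3)$. From $f(\sigma)\ge f(L)+\ln(\sigma/L)$ for
$\sigma\le L$, and from dominated convergence, we get
\begin{equation}
J(T_L)\ge3L[f(L)-\ln3],\qquad J(T_L)=3L\ln(L/3)+o(L)\quad(L\to\infty). \tag{8}
\end{equation}
Under a dilation $J(\rho K)=\rho\int f(\rho\sigma)\,dG$, and $f+\sigma f'$ is
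increasing. Therefore
\begin{equation}
dE(T_L)/dL\ge3[\gamma-f(L)-Lf'(L)]. \tag{9}
\end{equation}
Now $E(K)\ge E(T_L)$, because $J$ increases under inclusion. A ground state is
thus the triangle whenever the right side of Eq.~(9) is positive on $(0,L]$. It
also satisfies $3\gamma L\le3\gamma l+\pi A$, so that $L\to0$ with $A$. This
proves (a).

We next derive the identity which controls large islands. Choose axes so that
the narrowest strip is $0\le y\le W$ and $K$ projects onto $0\le x\le\Lambda$.
Measure $\theta$ from the $x$ axis, and put
\[
\sigma_o=\frac{w_o}{\sin\theta},\quad
\lambda(\theta)=f(\sigma_o)-\sigma_of'(\sigma_o),\quad
z=\frac{1+\sigma}{1+\sigma_o},\quad \chi(z)=z-1-\ln z\ge0 .
\]
Then $f(\sigma)=\lambda+\sigma f'(\sigma_o)-\chi(z)$ exactly. The second term
integrates to $\mu_oA$. The first gives $\int b\lambda\,d\theta$, where the
breadth $b(\theta)=\int dp$ obeys $|b-\Lambda\sin\theta|\le W$. By Eq.~(4),
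$\int(\lambda-3\gamma/2)\sin\theta\,d\theta=0$. Since
$0\le\lambda(\theta)-\lambda(\pi/2)\le-\ln\sin\theta$, we also have
$\int|\lambda-3\gamma/2|\,d\theta\le C$. It follows that for every convex $K$
\begin{equation}
\tilde E\equiv E+\mu_oA=-\frac{3\gamma}{2}(P-2L)+\Delta+O(W),\qquad
\Delta=\int\chi(z)\,dG\ge0, \tag{10}
\end{equation}
with an absolute constant in the last term.

For a long trapezoid of width $w$, $P-2L=2w/\sqrt3$. If $w=w_o$, then $z=1$
except on lines that meet one of the two slanted sides, which we call the legs.
For each $\theta$ these lines have offsets of measure at most $Cw_o$, and on
them $\chi\le\ln(\sigma_o/\sigma)$. The mean of this logarithm is at most
$1-\ln\sin\theta$, because $\sigma(p)$ is concave with maximum at least $w_o$.
So this trapezoid has
\begin{equation}
\tilde E\le-\sqrt3\,\gamma w_o+Cw_o. \tag{11}
\end{equation}

Small changes of shape are governed by the function
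\begin{equation}
V_K(X)=\int_0^\pi f'(\sigma(X,\theta))\,d\theta, \tag{12}
\end{equation}
where $\sigma(X,\theta)$ is the chord, possibly zero, of the line through $X$.
By dominated convergence it is jointly continuous in $K$ and $X$. It is convex
on $K$, since there $\sigma$ is concave in $X$, and $f'$ is convex and
decreasing. Concavity of $f$ gives, for any convex $K$ and $K'$,
\begin{equation}
\Big(\int_{K'}-\int_K\Big)V_{K'}\le J(K')-J(K)\le
\Big(\int_{K'}-\int_K\Big)V_K. \tag{13}
\end{equation}

Consider shapes with $l/L\to1$, and take the origin at the centre of $T_L$. For
$X$ on a side of $T_L$, let $X/[1+q(X)]$ be the boundary point of $K$ on the same
ray. Then $q\to0$ uniformly. Also $q$ is convex along each side, since $1+q$ is
the gauge function of $K$. With $r$ the distance of $X$ from the nearer vertex,
$q(r)+q(L-r)$ therefore decreases on $(0,L/2)$. The area of $T_L\setminus K$ per
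unit length of side is proportional to $q[1+o(1)]$. Suppose that
$V_{T_L}\ge\omega(r)$ on $T_L\setminus K$, where $\omega$ is positive and
decreasing with mean $\bar\omega$ on $(0,L/2)$. Equation (13) and Chebyshev's
inequality for two decreasing functions give
\begin{equation}
J(T_L)-J(K)\ge[1-o(1)]\,\bar\omega\,\frac{\sqrt3}{4}(L^2-l^2). \tag{14}
\end{equation}

To prove (c), fix $\gamma$ and let $K$ tend to a triangle. Along a side
$V_{T_L}$ is convex and symmetric, so it decreases with $r$, and we may take
$\omega=V_{T_L}(X)-o(1)$. By Eq.~(13) the right side of Eq.~(14) is then
$J(T_L)-J(T_l)+o(L-l)$. Hence $E(K)-E(T_l)\ge[3\gamma-o(1)](L-l)$, which is
positive unless $K=T_l$.

Statements (b) and (d) are proved together. Take any sequence of ground states
along which either $\gamma$ is fixed and $A\to\infty$, or $\gamma\to\infty$ with
arbitrary $A$. It suffices to find a subsequence with the asserted shapes. From
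now on $o(\cdot)$ refers to this sequence and $C$ is uniform along it. In both
cases $\mu_ow_o$, $\lambda(\pi/2)/\gamma$ and $f(w_o)/\gamma$ lie between $1/C$
and $C$. Put $\beta=l/L$. We claim that along a subsequence the islands are
either compact,
\begin{equation}
\gamma\to\infty,\qquad \beta\to1,\qquad l\le C\gamma w_o, \tag{15}
\end{equation}
or thin,
\begin{equation}
l\ge\gamma w_o,\quad W\le Cw_o,\quad |P-2L|\le Cw_o,\quad
\Delta+|\tilde E|\le C\gamma w_o=o(L). \tag{16}
\end{equation}

Suppose first that $l\ge\gamma w_o$. Then $\gamma w_o^2/l^2\to0$, and the ground
state obeys Eq.~(11). Let $\bar z=P^{-1}\int z\,dG$. Jensen's inequality and
Eqs.~(6), (7) and (10) give
\[
\chi(\bar z)\le\Delta/P\le C\gamma\beta^2+o(1),\qquad
\bar z\ge\mu_oA/P\ge\beta l/(Cw_o).
\]
Thus $\chi(\bar z)\le o(1)(1+\bar z^2)$, and along a subsequence $\bar z$ tends
to 1 or to $\infty$. If $\bar z\to1$, then $l^2/L\le Cw_o$, and Eq.~(16) follows
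from Eqs.~(6), (7), (10) and (11). If $\bar z\to\infty$, then
$\bar z\le C\gamma\beta^2$ and so $\beta\ge l/(C\gamma w_o)$. This implies
$\beta\ge1/C$ and $l\le C\gamma w_o$, and is possible only if $\gamma\to\infty$.

Suppose next that $l<\gamma w_o$, so that again $\gamma\to\infty$. If
$2f(l)>3\gamma$, Eq.~(8) gives $\tilde E(T_l)\le-[3-\sqrt3-o(1)]\gamma l/2$,
whereas Eqs.~(7) and (10) give $\tilde E(K)\ge-(3\gamma/2+C)\beta l$. Hence
$\beta\ge1/C$ here also.

Outside the thin case we therefore have either $2f(l)\le3\gamma$, or else
$\beta\ge1/C$ and $0<2f(l)-3\gamma\le C\ln\gamma$. Jensen's inequality and
$P^2\ge4\pi A$ give $J(K)\le Pf(\pi A/P)\le Pf(l)$. Combining this with
$E(K)\le E(T_l)$ and Eqs.~(7) and (8), we find
\begin{equation}
(1-\beta)\left[\frac{3\gamma-2f(l)}{\beta}+f(l)\right]\le3\ln3 . \tag{17}
\end{equation}
In both cases the bracket is at least $[3/2-o(1)]\gamma$. So $\beta\to1$, and the
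claim is proved.

We now show that a compact island is exactly the triangle. By Eq.~(9) we may
assume $f(L)+1\ge\gamma$. Then $L\to\infty$, while
$\ln L\le[3/2+o(1)]\gamma$ by Eq.~(15). Suppose $\epsilon=1-\beta^2>0$.
Equation (9) gives
\[
E(T_l)-E(T_L)\le[1/2+o(1)]\,\epsilon L\ln L .
\]
We shall contradict minimality by showing that $E(K)-E(T_L)=J(T_L)-J(K)$ exceeds
$0.58\,\epsilon L\ln L$. The lines that meet $T_L$ and miss $K$ have measure
$D=3L-P$, and $D\ge\epsilon L$ by Eq.~(7).

Let $D\ge L^{0.6}$. The chords of $T_L$ shorter than $L^{0.59}$ have measure at
most $CL^{0.59}=o(D)$. The lines missing $K$ thus contribute at least
$[0.59-o(1)]D\ln L$, which is enough.

Let instead $D<L^{0.6}$. If a vertex of $T_L$ is at distance $\delta$ from $K$,
the two support functions differ by at least $\delta/2$ in all directions within
$30^\circ$ of its outward bisector. Cauchy's perimeter formula gives
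$\delta\le CD$, and hence $q\le CD/L$. A point of $T_L\setminus K$ is then at
distance $d_1\le CL^{0.6}$ from its own side, and at distance
$d_2\le\sqrt3\,r/2+CL^{0.6}$ from the other side through the nearer vertex. The
line through it that cuts off this vertex, at angle $\theta$ to the first side,
has the chord $\sigma\le d_1/\sin\theta+d_2/\sin(2\pi/3-\theta)$. For
$L^{-0.005}<\theta<2\pi/3$ this implies
$1+\sigma\le(\sqrt3/2)(r+L^{0.61})/\sin(2\pi/3-\theta)$. So we may take
\[
\omega(r)=\frac{\sqrt3-o(1)}{r+L^{0.61}},\qquad
\bar\omega=[0.39-o(1)]\,\frac{2\sqrt3\,\ln L}{L}.
\]
Equation (14) gives $[0.585-o(1)]\epsilon L\ln L$, which is again enough.

We turn to the thin islands, and first find their approximate shape. Since
$P\le2\Lambda+2W$, we have $\Lambda\ge L-Cw_o$. Thus $K$ comes within $Cw_o$ of
two vertices of $T_L$. We call the side joining them the base and take $T_L$ to
lie above it. Its slope is $O(w_o/L)$. As $\Delta=o(L)$, there is a direction
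$\theta=\pi/2+o(1)$ in which $\sigma(p)=w_o[1+o(1)]$ outside a set of offsets of
measure $o(L)$. By concavity the maximum of $\sigma(p)$ obeys the same estimate.
Hence $W=w_o[1+o(1)]$ and $A=w_oL[1+o(1)]$.

Write $V=V_K$, and let a convex $K'\subset T_L$ tend to a fixed ground state $K$.
Dilating $K'$ to area $A$ and using Eq.~(13), we obtain, to first order in the
area of the symmetric difference,
\begin{equation}
\Big(\int_{K'}-\int_K\Big)(V-\mu)\le0,\qquad
2\mu A=-E+\int\sigma f'(\sigma)\,dG. \tag{18}
\end{equation}
Here $-\mu$ is the chemical potential, that is, $dE/dA$ under dilation. We have
$|\sigma f'(\sigma)-\sigma f'(\sigma_o)|\le|1-z|$, and $\Delta=o(L)$ implies
$\int|1-z|\,dG=o(L)$. Thus $\int\sigma f'\,dG=\mu_oA[1+o(1)]$ and
$\mu=\mu_o[1+o(1)]$.

At almost every boundary point the tangent is unique. If its normal is not a
facet normal, we call the intersection of $K$ with the tangent a free face. It
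is a segment or a point, and its midpoint lies inside $T_L$. Let $K'$ be the
convex hull of $K$ and a point at distance $s\to0$ outside this midpoint. For a
point face the added region shrinks to that point. For a segment it is a
triangle of height $s$ on the segment, up to an area $o(s)$. Equation (18) and
the convexity of $V$ show that {\it $V\le\mu$ at the midpoint of every free
face}.

On the other hand $V\ge F'(W)$ throughout $K$, since $\sigma\le W/\sin\theta$.
Near the ends the inequality is strict. Fix $M$ and take a point within $Mw_o$
of $x=0$ or $x=\Lambda$. For small $\theta$, one of the two lines through it
with inclination $\pm\theta$ has
$\sigma\le W/(2\sin\theta)+2Mw_o\le3W/(4\sin\theta)$. So $w_o[V-F'(W)]$ is
bounded below by a positive constant depending on $M$, and eventually $V>\mu$
at all such points. The midpoints of free faces are therefore at distances much
larger than $w_o$ from both ends. By convexity all free faces have slope $o(1)$.
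If such a midpoint lies on the upper boundary at height $y$, the downward chords
give $V\ge[1-o(1)]F'(y)$, whence $y=W-o(w_o)$. The same argument applies on the
lower boundary. Every free face thus lies within $o(w_o)$ of the boundary of the
strip.

The boundary of $K$ consequently consists of two legs on the sides of $T_L$, a
concave top $y=t(x)$ over an interval $I=[x_1,x_2]$, and a convex bottom
$y=g(x)$ over $[0,\Lambda]$. Both arcs have slope $o(1)$, and $t=w_o[1+o(1)]$. We
also have $g=o(w_o)$. This needs checking only at an end of the bottom that lies
on the base. The base has slope $O(w_o/L)$, and within $o(L)$ of that end there
is a nearly vertical chord of length $W-o(w_o)$, which gives the estimate. It
follows that $\int|t'|\,dx$ and $\int|g'|\,dx$ are $o(w_o)$.

Let now $M\to\infty$ sufficiently slowly. A free face that comes near an end has
its midpoint far away. Hence the top is straight over a length $M^2w_o$ from
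each end, and so is the bottom from any end that is not on the base.

We need $V$ on the two arcs, with an integrated error $o(\gamma)$. Consider first
the end zones $x<x_1+Mw_o$ and $x>x_2-Mw_o$. Take a point on a straight end
portion, at distance $r$ from the corner. The exterior angle $\Theta$ of that
corner is $\pi/3+o(1)$ on the top and $2\pi/3+o(1)$ on the bottom. A ray making
the angle $\theta<\Theta$ with the direction to the corner meets the line of the
leg after a length $\sigma_1=r\sin\Theta/\sin(\Theta-\theta)$. Any ray not
stopped by the leg meets the opposite arc after a length $\sigma_o[1+o(1)]$, apart
from grazing rays, which fill an angle $o(1)$ and are longer than $w_o$.
Therefore
\begin{equation}
V=\mu_o+n_\Theta(r)+o\Big(\frac1{Mw_o}\Big),\qquad
n_\Theta(r)=\int_0^\Theta[f'(\sigma_1)-f'(\sigma_o)]_+\,d\theta . \tag{19}
\end{equation}
The integrand vanishes unless $\sin\theta<Cw_o/r$, so $n_\Theta\le Cw_o/r^2$.
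The end zone thus contains all but $o(1)$ of the weight
\begin{equation}
m(\Theta)=\int_0^\infty n_\Theta\,dr
=\int_0^\Theta\lambda(\theta)\,(\cos\theta-\cot\Theta\,\sin\theta)\,d\theta .
\tag{20}
\end{equation}
We have $\gamma/C\le m(\pi/3)\le C\gamma$. From
$\lambda(\pi-\theta)=\lambda(\theta)$ and Eq.~(4) we get
$m(2\pi/3)-m(\pi/3)=\sqrt3\,\gamma$. A change $o(1)$ in $\Theta$ changes $m$ by
$o(\gamma)$.

Between the end zones we claim that on either arc, with $H=t-g$,
\begin{equation}
\int|V-F'(H)|\,dx=o(\gamma). \tag{21}
\end{equation}
We give the argument for the top, that for the bottom being the same. Let
$\xi\ge Mw_o$ be the distance from $x$ to the nearer end of $I$. A ray with
$|\tan\theta|\ge2w_o/\xi$ ends on the bottom, at an abscissa $x'$ with
$|x'-x|\le2w_o|\cot\theta|$. For such a ray
\[
|f'(\sigma)-f'(H/\sin\theta)|\le Cw_o^{-2}\,|g(x')-g(x)|\sin\theta .
\]
Integration over $x$ and $\theta$ gives at most $Cw_o^{-1}\int|g'|\,dx=o(1)$. The
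remaining directions fill an angle at most $Cw_o/\xi$. They contribute at most
$Cw_o/\xi^2$ to $F'(H)$, and the rays among them with horizontal extent above
$\xi/3$ contribute at most $Cw_o/\xi^2$ to $V$. These terms integrate to
$O(1/M)$.

The other rays end on the top itself. Those shorter than $d$ fill an angle at
most $\Phi(x,d)=t'(x-d')-t'(x+d')$, where $d'=\min(d,\xi/3)$. Now
$\int\Phi\,dx\le4d\sup|t'|$, and also $\int\Phi\,dx\le3\int|t'|\,dx$. Since
$f'(\sigma)=\int_\sigma^\infty(1+d)^{-2}\,{\rm d}d$, the integrated contribution
of these rays is at most
\[
o(1)\int_0^\infty\frac{\min(d,w_o)}{(1+d)^2}\,{\rm d}d=o(1)\,f(w_o)=o(\gamma).
\]
This proves Eq.~(21).

We can now show that both arcs are exactly straight. Let $u(x)\ge0$ be the
height of the bottom above the base. It is convex, and we call its end values
$u_1$ and $u_2$. Let $\bar H$ be the least squares affine fit to $H$ on $I$. Then
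$\psi=\bar H-H$ is convex and orthogonal to all affine functions. Unless it
vanishes, it has the sign pattern $+,-,+$. Its end values $\psi_1,\psi_2$ are thus
nonnegative, and $|\psi|\le\psi_1+\psi_2$ because its mean is zero. The function
$F'(H)$ is convex too. Subtracting its affine interpolant at the two zeros of
$\psi$ shows that $\int_I[F'(H)-\mu]\psi\,dx\ge0$.

Lower the bottom by $su$ and raise the top by $s(\psi-u)$, continuing or cutting
both at the sides of $T_L$. Since $\psi-u$ is an affine function minus $t$, this
multiplies the curvature of each graph by $1-s$. For small $s>0$ the new region
is convex and lies in $T_L$. Let $N_t$ and $N_b$ denote $V-F'(H)$ on the top and
the bottom, with $N_b=V-\mu$ outside $I$. Equation (18) reads
\begin{equation}
0\ge\int_I[F'(H)-\mu]\psi\,dx+\int_IN_t(\psi-u)\,dx+\int_0^\Lambda N_bu\,dx .
\tag{22}
\end{equation}
Put $B=\psi_1+\psi_2+u_1+u_2$, so that $|\psi-u|\le B$ and $u\le B$. By Eq.~(21)
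the region between the end zones contributes $o(\gamma B)$ to the last two
integrals. Near each end $\psi-u$ is affine over a length $M^2w_o$, so it is
constant in the end zone up to $o(B)$. By convexity of $u$, this constant is at
least $\psi_i-u_i-o(B)$. If $u_i>0$, then likewise $u=u_i+o(B)$ in the end zone,
and Eq.~(19) applies to the bottom. If $u_i=0$, we use only $V\ge F'(W)$ and
$u\ge0$. Equations (19), (20) and (22) then give
\[
0\ge m(\pi/3)\,(\psi_1+\psi_2)+\sqrt3\,\gamma\,(u_1+u_2)-o(\gamma B).
\]
This forces $B=0$. The bottom is the whole base, and the top is a single
segment.

It remains to exclude a tilt of the top. Let it have length $S$ and midpoint at
distance $w$ from the base, and let it descend towards the base at an angle
$\tau=o(w_o/S)$. Rotation about the midpoint is allowed in both senses, so
Eq.~(18) requires
\[
\Psi\equiv\int_0^S(r-S/2)\,V\,dr=0,
\]
where $r$ is the position along the top. Regard $\Psi$ as a function of $\tau$ at
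fixed $S$ and $w$. By symmetry $\Psi(0)=0$. The distances from the point $r$ to
the lines of the base and the two legs are
\[
w-(r-S/2)\sin\tau,\qquad r\sin(\pi/3+\tau),\qquad (S-r)\sin(\pi/3-\tau).
\]
A ray of fixed direction has a length proportional to the distance to the line
on which it ends. Rays ending on the base thus contribute to
$\partial V/\partial\tau$ with the sign of $r-S/2$. The nearly perpendicular ones
alone give a magnitude of at least $|r-S/2|/(Cw_o^2)$. Rays ending on a leg have
$|\partial\sigma/\partial\tau|\le C\sigma$. Together with the rotation of the
limits of integration, they contribute at most $C/(1+r)+C/(1+S-r)$ in magnitude.
Hence
\begin{equation}
d\Psi/d\tau\ge S^3/(Cw_o^2)-CSf(S)>0, \tag{23}
\end{equation}
because $S/(\gamma w_o)\to\infty$ and $f(S)\le C\gamma+\ln(S/w_o)$. So $\tau=0$. A
thin ground state is exactly a trapezoid, of width $w_o[1+o(1)]$. This proves
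(b). It also shows that for large $\gamma$ every ground state is the triangle or
a thin trapezoid.

For large $\gamma$ the two shapes exchange only once. Indeed, for $\rho>1$,
\[
\frac{E(\rho K)}{\rho}=E(K)-\int\ln\frac{1+\rho\sigma}{1+\sigma}\,dG .
\]
The logarithm lies between $\sigma f'(\sigma)\ln\rho$ and $\ln\rho$. For the
triangle the integral is at most $3l\ln\rho$. For a thin ground state it is at
least $[1-o(1)]\mu_oA\ln\rho$, which is larger because $l\ge\gamma w_o$. Thus if
a trapezoid is a ground state at one area, the triangle is not a ground state
at any larger area. Let $A_c$ be the infimum of the areas at which a trapezoid is
a ground state. It is positive and finite by (a) and (b). By continuity and (c),
both shapes are ground states at $A_c$.

At this point Eqs.~(10) and (11) give $\tilde E=-\sqrt3\,\gamma w_o[1+o(1)]$ for
the trapezoid. We equate this to $\tilde E(T_l)$ from Eq.~(8). With
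$Y=l_c/w_o\ge\gamma$ we get
\[
\frac{\sqrt3}{2}Y^2-3Y\Big[\frac\gamma2+\ln\frac{2Y}{3}+o(1)\Big]
=-\sqrt3\,\gamma\,[1+o(1)] .
\]
Dividing by $Y$ gives first $Y=\sqrt3\,\gamma[1+o(1)]$ and then Eq.~(5). This
completes the proof of (d).

The transition is strongly discontinuous. To leading order in $\gamma$, the first
trapezoid has the aspect ratio $A_c/w_o^2=(3\sqrt3/4)\gamma^2$, and the altitude
of the last triangle is $3\gamma/2$ times the width of that trapezoid. For the
last triangle $-E=\mu_oA_c[1+o(1)]$ and $\int\sigma f'\,dG\le3l_c=o(\mu_oA_c)$.
By Eq.~(18) the chemical potential, measured from the unrelaxed film, jumps from
$-\mu_o/2$ to $-\mu_o$ to leading order.

We now compare with the gold silicide islands of Ref.~\cite{KS}. Statement (b)
accounts for the trapezoidal shape and for a width that is nearly independent of
length. The shorter parallel side comes out straight and parallel to a facet,
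although the edge energy has no cusp at that orientation. The results are
unchanged if edges not parallel to a facet are made more costly, since this only
raises the energy of the competing shapes. On the other hand, the experiment
showed no abrupt change of aspect ratio, and the trapezoids were about as wide
as the largest triangles. By (c), a truly continuous passage from triangle to
trapezoid is not an equilibrium process in this model, whatever the value of
$\gamma$.

The single direction of elongation was attributed in Ref.~\cite{KS} to the
miscut of the substrate. If a miscut merely gave the three facets unequal
energies $\gamma_1,\gamma_2,\gamma_3$, the edge would cost
$(\gamma_1+\gamma_2+\gamma_3)L$, and the three orientations of the trapezoid
would remain exactly degenerate. The selection must have another origin, such as
a lower energy for the shorter parallel side, anisotropic strain \cite{PML}, or
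growth kinetics.

Our treatment has limits. We have not computed $\gamma_o$, and for
$\gamma\le\gamma_o$ we have not excluded other shapes at intermediate areas. In
particular, (d) is not claimed at the value $\Gamma/ch=1.85$ estimated in
Ref.~\cite{KS} from the formula for squares. The constant height, the form of the
cutoff and the convexity of the island are assumptions. The triangles and
trapezoids of Ref.~\cite{KS} are convex, but stressed domains in other systems
are not \cite{THT,MSHT}.

In conclusion, the competition between edge energy and elastic relaxation on a
threefold substrate selects, among all convex shapes, exactly the equilateral
triangle at small size and exactly an isosceles trapezoid at large size. The
triangle never becomes locally unstable, so the shape must jump. When the edge
energy is large compared with the elastic coefficient, the jump leads directly
from the triangle to a long trapezoid, at the size given by Eq.~(5).

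\begin{thebibliography}{99}
\bibitem{JT} J. Tersoff and R. M. Tromp, Phys. Rev. Lett. {\bf 70}, 2782 (1993).
\bibitem{KS} K. Sekar, G. Kuri, P. V. Satyam, B. Sundaravel, D. P. Mahapatra and
B. N. Dev, Phys. Rev. B {\bf 51}, 14330 (1995); arXiv:cond-mat/9407006.
\bibitem{LLL} A. Li, F. Liu and M. G. Lagally, Phys. Rev. Lett. {\bf 85}, 1922
(2000).
\bibitem{PML} A. Pradhan, N.-Y. Ma and F. Liu, Phys. Rev. B {\bf 70}, 193405
(2004).
\bibitem{ZG} H. J. W. Zandvliet and R. van Gastel, Phys. Rev. Lett. {\bf 99},
136103 (2007).
\bibitem{DTB} I. Daruka, J. Tersoff and A.-L. Barab\'asi, Phys. Rev. Lett.
{\bf 82}, 2753 (1999).
\bibitem{THT} G. E. Thayer, J. B. Hannon and R. M. Tromp, Nature Mater. {\bf 3},
95 (2004).
\bibitem{MSHT} N. V. Medhekar, V. B. Shenoy, J. B. Hannon and R. M. Tromp, Phys.
Rev. Lett. {\bf 99}, 156102 (2007).
\bibitem{BCT} M. Bonacini, R. Cristoferi and I. Topaloglu, Nonlinear Anal.
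{\bf 205}, 112223 (2021); arXiv:2004.03628.
\bibitem{MS} C. B. Muratov and T. M. Simon, Commun. Math. Phys. {\bf 372}, 1059
(2019); arXiv:1808.09109.
\bibitem{GNR} M. Goldman, M. Novaga and B. Ruffini, Anal. PDE {\bf 11}, 1113
(2018); arXiv:1603.01240.
\bibitem{LN} J. Lamboley and A. Novruzi, SIAM J. Control Optim. {\bf 48}, 3003
(2009); arXiv:0902.3062.
\bibitem{VIM} V. I. Marchenko, JETP Lett. {\bf 33}, 381 (1981); O. L. Alerhand,
D. Vanderbilt, R. D. Meade and J. D. Joannopoulos, Phys. Rev. Lett. {\bf 61},
1973 (1988).
\bibitem{LAS} L. A. Santal\'o, {\it Integral Geometry and Geometric Probability}
(Addison-Wesley, Reading, 1976).
\bibitem{LXYZ} E. Lutwak, D. Xi, D. Yang and G. Zhang, Commun. Pure Appl. Math.
{\bf 77}, 3277 (2024). For a recent application of chord integrals to nonlocal
perimeters, see X. Lin, D. Yang, S. Yang, W. Yuan and Y. Zhang,
arXiv:2609.19052.
\bibitem{TK} T. Kubota, Sci. Rep. T\^ohoku Univ. {\bf 12}, 45 (1923).
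\end{thebibliography}
\end{document}
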